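\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{mdframed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newmdtheoremenv{cnd}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\spref}[1]{\href{https://stacks.math.columbia.edu/tag/#1}{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\Lift}{\mathbf{Lift}}
\newcommand{\Orb}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
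\newcommand{\fq}{\mathfrak{q}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Afin}{\mathbf{Art^{fin}}}
\newcommand{\Atriv}{\mathbf{Art^{triv}}}
\newcommand{\Ainsep}{\mathbf{Art^{insep}}}
\newcommand{\DVR}{\mathbf{DVR}}

\title{A short proof of the Hall--Rydh criterion for algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of J.~Hall and D.~Rydh's version of M.~Artin's
algebraicity criteria. The proof shows that their hypotheses on Zariski
localization can be omitted over every excellent base.
\end{abstract}
\maketitle

\section*{Introduction}
M.~Artin showed that the algebraicity of a moduli problem can be read off from
its deformation theory. He did so twice, for functors
\cite[Thm.~5.3]{Art69} and for stacks \cite[Thm.~5.3]{Art74}, under hypotheses
that are not comparable. Building on work of H.~Flenner \cite{Fle81} and on
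\cite{Hal17}, J.~Hall and D.~Rydh unified the two results \cite{HR13,HR19}.
Shorter arguments are known for criteria with stronger hypotheses, such as
homogeneity for all affine morphisms \cite{Hal17,Stacks}. Here we give a short
proof of the Hall--Rydh criterion itself. One of its hypotheses disappears
along the way.

\begin{mainthm}
Let $X$ be a category fibered in groupoids over the category of schemes over an
excellent scheme $S$. For $X$ to be an algebraic stack, locally of finite
presentation over $S$, the following conditions are necessary and sufficient.
\begin{enumerate}
\item[(1)] $X$ is a stack for the fppf topology.
\item[(2)] $X$ is limit preserving (Definition~\ref{def:lp-eff}).
\item[(3)] $X$ is $\Atriv$-homogeneous (Definition~\ref{def:homog}).
\item[(4)] $X$ is effective (Definition~\ref{def:lp-eff}).
\item[(5a)] $X$ has bounded automorphisms and deformations
  (Condition~\ref{cnd:bdd}).
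\item[(5b)] $X$ has constructible automorphisms, deformations and obstructions
  (Conditions~\ref{cnd:cons} and~\ref{cnd:obsI}).
\end{enumerate}
Instead of Condition~\ref{cnd:obsI} one may use Condition~\ref{cnd:obsII} or,
if $X$ is $\DVR$-homogeneous, Condition~\ref{cnd:obsIII}. Instead of
\textup{(1)} and \textup{(3)} one may use:
\begin{enumerate}
\item[($1'$)] $X$ is a stack for the \'etale topology.
\item[($3'$)] $X$ is $\Ainsep$-homogeneous.
\end{enumerate}
Conditions \textup{(3)} and \textup{($3'$)} coincide if the residue fields of
$S$ at points of finite type are perfect.
\end{mainthm}

This statement differs from the Main Theorem of \cite{HR13} in two ways. First,
that theorem has a further hypothesis (5c): automorphisms, deformations and
obstructions are Zariski-local, or $S$ is Jacobson, or $X$ is
$\DVR$-homogeneous. We need none of these alternatives. Second, \cite{HR13}
allows Condition~\ref{cnd:obsIII} without $\DVR$-homogeneity. In that generality
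the clause is false, even over a field (Example~\ref{ex:counter}). Every other
assertion of the theorem of \cite{HR13} is proved here.

The proof has the customary four steps: (i) construct formally versal
deformations, (ii) algebraize them, (iii) show that formal versality is open,
and (iv) deduce smoothness. For (i) and (ii) we quote the same theorems as Hall
and Rydh. For (iv) we reproduce their argument, which is already short. The
savings come from three changes.

The first concerns homogeneity for non-artinian rings, which is needed even to
give a meaning to (5a) and (5b). In \cite{HR13} it is obtained from formally
smooth charts and a representable diagonal. We observe that it holds over
complete local rings by effectivity, and hence in general by Artin
approximation (Proposition~\ref{prop:homog}). This uses only (1)--(4) and the
case of fields in (5a), which is meaningful by (3).

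The second concerns step (iii). We do not study vanishing loci of half-exact
functors. Given $T\to X$ and an integral closed subscheme $Z\subset T$, we build
a single thickening $T\subset T'$ over $X$ through which all lifting problems at
general closed points of $Z$ factor. Openness of versality among closed points
then follows from openness of the smooth locus of $T\times_XT'\to T'$
(Proposition~\ref{prop:generic}).

The third concerns points of finite type that are not closed, which are the
reason for (5c). Every such point of $T$ lies under infinitely many
\emph{closed} points of $\mathbb{A}^1_T$ with the same residue field. It is
therefore enough to apply the result for closed points to $\mathbb{A}^1_T$
(Theorem~\ref{thm:open}).

\subsection*{Outline}
Section~\ref{sec:homog} establishes homogeneity, and Section~\ref{sec:fv} treats
step (iv). Section~\ref{sec:ado} states conditions (5a) and (5b), and
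Section~\ref{sec:open} treats step (iii). Section~\ref{sec:artin} is needed only
for the variant with Condition~\ref{cnd:obsIII}. The proof is completed in
Section~\ref{sec:proof}. Section~\ref{sec:comparison} compares it with earlier
work and gives the counterexample.

\subsection*{Notation}
Throughout, $S$ is excellent and $X$ is fibered in groupoids over $S$-schemes.
Algebraic spaces and stacks are as in \cite{Stacks}, with no separation
hypotheses, and all fiber categories are essentially small. A \emph{ring} is a
ring $A$ with a morphism $\Spec A\to S$, and homomorphisms are over $S$. The
ring is \emph{of finite type} if this morphism is locally of finite type. A
local artinian ring is of finite type if and only if its residue field is. We
write $X(A)$ for $X(\Spec A)$, and $\xi_B$ for the image of $\xi\in X(A)$ along
$A\to B$. An \emph{extension} of $A$ by a module $M$ is a square-zero extension,
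and $A[M]$ is the trivial one.

A point $u$ of a scheme is \emph{of finite type} if it is closed in some open
subset. Every non-empty closed subset contains such a point. Morphisms locally
of finite type preserve such points and induce finite extensions of their
residue fields.

\section{Homogeneity and effectivity}\label{sec:homog}
In this section we extend homogeneity, first to arbitrary residue field
extensions and then to rings of finite type.

\begin{defn}\label{def:homog}
A \emph{gluing diagram} is a diagram of rings $A'\to A\leftarrow B$ in which
$A'\to A$ is surjective with nilpotent kernel. We say that $X$ \emph{glues} it
if
\[
X(A'\times_AB)\to X(A')\times_{X(A)}X(B)
\]
is an equivalence. We say that $X$ is \emph{$\Afin$-homogeneous} if it glues all
diagrams of local artinian rings of finite type. If this is only required when
the residue field extension of $B\to A$ is trivial (resp.\ purely inseparable),
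then $X$ is \emph{$\Atriv$-homogeneous} (resp.\
\emph{$\Ainsep$-homogeneous}).
\end{defn}

Given a gluing diagram, put $C=A'\times_AB$. For a $C$-algebra $E$ consider
\[
\rho_E\colon X(E)\to
X'(E):=X(A'\otimes_CE)\times_{X(A\otimes_CE)}X(B\otimes_CE).
\]
If $X$ is a stack for the \'etale or fppf topology, then so is $X'$. If $E$ is
flat over $C$, then $E$ is the fiber product of the diagram tensored with $E$.

A \emph{lift} of $\xi\in X(A)$ to $A'$ is an object $\xi'\in X(A')$ with an
isomorphism $\xi'_A\cong\xi$. Lifts form a groupoid $\Lift(\xi,A')$. If $X$
glues the diagram, then for every $\xi\in X(B)$ we have an equivalence
\begin{equation}\label{eq:lift}
\Lift(\xi,A'\times_AB)\xrightarrow{\ \sim\ }\Lift(\xi_A,A').
\end{equation}

\begin{lem}[cf.\ {\cite[Lem.~1.6]{HR13}}]\label{lem:artfin}
If $X$ satisfies \textup{(1)} and \textup{(3)} (resp.\ \textup{($1'$)} and
\textup{($3'$)}), then $X$ is $\Afin$-homogeneous.
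\end{lem}
\begin{proof}
Call a gluing diagram of artinian rings of finite type \emph{split} if all
residue field extensions of $\Spec A\to\Spec B$ are trivial (resp.\ purely
inseparable). Then $X$ glues split diagrams. Indeed, we may assume that $B$ is
local. Write $A'\to A$ as a product of surjections of local rings
$A'_i\to A_i$, $1\le i\le r$, and put $B_0=B$ and
$B_i=A'_i\times_{A_i}B_{i-1}$. Then $B_r=C$, and the hypothesis applies at each
step.

Now take any gluing diagram of local artinian rings of finite type, and let
$l/k$ be the finite residue field extension of $B\to A$. Let $k'$ be a normal
closure over $k$ of $l$ (resp.\ of the separable closure of $k$ in $l$). By
successively adjoining roots of monic lifts of minimal polynomials, we obtain a
finite free (resp.\ finite \'etale) $C$-algebra $E$ with $E\otimes_Ck=k'$. The
diagram becomes split over every finite flat $E$-algebra. Thus $\rho$ is an
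equivalence over $E$, $E\otimes_CE$ and $E\otimes_CE\otimes_CE$, and so over $C$
by descent.
\end{proof}

By a \emph{complete ring} we mean a complete noetherian local ring whose residue
field is of finite type.

\begin{defn}\label{def:lp-eff}
We call $X$ \emph{limit preserving} if
$\varinjlim X(A_j)\to X(\varinjlim A_j)$ is an equivalence for all filtered
systems of rings. We call $X$ \emph{effective} if, for every complete ring
$(B,\fm)$, the functor
\begin{equation}\label{eq:eff}
X(B)\to\varprojlim_nX(B/\fm^n)
\end{equation}
is fully faithful and dense. Objects $(\xi_n)$ of the target are \emph{formal
objects}, and density means that each individual term $\xi_n$ of a formal object
is isomorphic to the image of an object of $X(B)$.
\end{defn}

Let $X$ be $\Atriv$-homogeneous, let $k$ be a field of finite type, and let
$x\in X(k)$. The isomorphism classes of lifts of $x$ to the dual numbers over
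$k$ form a $k$-vector space, the \emph{tangent space} at $x$. Suppose that its
dimension is finite. The theorem of Schlessinger and Rim
(\cite{Sch68}, \cite{Rim72}, \cite[\spref{06IW}, \spref{06J7}]{Stacks}) then
provides a complete ring $(R,\fn)$ with residue field $k$ and a formal object
$\hat\xi=(\xi_n)$ over $R$, with $\xi_1=x$, which is \emph{versal}. This means
the following. Let $D'\to D$ be a surjection of local artinian rings with
residue field $k$, and let $R\to D$ be a local homomorphism inducing the
identity on $k$. Then every lift of $\hat\xi_D$ to $D'$ is isomorphic to the one
induced by some lifting $R\to D'$.

\begin{lem}\label{lem:eff}
If $X$ is $\Atriv$-homogeneous and effective, with finite-dimensional tangent
spaces, then \eqref{eq:eff} is an equivalence for every complete ring $B$.
\end{lem}
\begin{proof}
Let $\hat\eta=(\eta_n)$ be a formal object over $B$, and let $(R,\hat\xi)$ be
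versal for $\eta_1$. Applying versality to the maps $B/\fm^{n+1}\to B/\fm^n$ in
turn, we see that $\hat\eta$ is induced from $\hat\xi$ by a local homomorphism
$R\to B$. So it suffices to show that $\hat\xi$ comes from $X(R)$. By density,
there is a $\zeta\in X(R)$ with $\zeta_{R/\fn^2}\cong\xi_2$. By versality again,
the formal object of $\zeta$ is induced from $\hat\xi$ by an endomorphism
$\theta$ of $R$ that is the identity modulo $\fn^2$. Then $\theta$ is
surjective, hence bijective since $R$ is noetherian. The image of $\zeta$ along
$\theta^{-1}$ induces $\hat\xi$.
\end{proof}

Let us call $X$ \emph{admissible} if it is a limit preserving
$\Afin$-homogeneous \'etale stack for which \eqref{eq:eff} is always an
equivalence. By the two lemmas, conditions (1)--(4) and finiteness of the
tangent spaces imply admissibility, and likewise with ($1'$) and ($3'$).

We use Artin approximation in the following form. \emph{Let $C$ be an excellent
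ring and let $F$ be a functor from $C$-algebras to sets that commutes with
filtered colimits. If $F(\widehat{C}_\fm)\ne\emptyset$ for all maximal ideals
$\fm$, then there is an \'etale covering $\{\Spec E_i\to\Spec C\}$ with all
$F(E_i)\ne\emptyset$.} Indeed, $\widehat{C}_\fm$ is a filtered colimit of smooth
$C$-algebras by Popescu's theorem \cite[\spref{07GC}]{Stacks}, and a smooth
morphism has sections \'etale-locally on its image.

\begin{prop}\label{prop:homog}
An admissible stack $X$ glues every diagram $A'\to A\leftarrow B$ of rings of
finite type such that $B\to A_\red$ is surjective.
\end{prop}
\begin{proof}
The question is local on $\Spec C$, so we may assume that $S$ is affine. Since
$C$ surjects onto $B$ and onto $A'_\red$, the ring $A'\times B$ is finite over
its subring $C$. Thus $C$ is of finite type by the Artin--Tate lemma, and in
particular excellent.

We first show that $\rho_E$ is an equivalence for $E=\widehat{C}_\fm$, where
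$\fm$ is a maximal ideal. This is trivial if $A\otimes_CE=0$. Otherwise $A'$,
$A$ and $B$ become complete rings with residue field $C/\fm$ after tensoring
with $E$. Let $A'_n$, $A_n$ and $B_n$ be their reductions modulo $\fm^n$, and put
$E_n=A'_n\times_{A_n}B_n$. The exact sequence
\[
0\to E\to(A'\times B)\otimes_CE\to A\otimes_CE\to0
\]
shows that $E\to E_n$ is surjective, with kernel
$E\cap\fm^n\bigl((A'\times B)\otimes_CE\bigr)$. By the Artin--Rees lemma, these
kernels define the $\fm$-adic topology. Hence
\[
X(E)\simeq\varprojlim X(E_n)
\simeq\varprojlim\bigl(X(A'_n)\times_{X(A_n)}X(B_n)\bigr)\simeq X'(E).
\]

Both $X$ and $X'$ are limit preserving, and we now apply approximation three
times. Each conclusion holds for all diagrams as in the statement, and so also
over all \'etale $C$-algebras.

Two parallel arrows of $X(C)$ with the same image under $\rho$ agree over every
$\widehat{C}_\fm$. They therefore agree \'etale-locally, so $\rho$ is faithful.
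An arrow $\rho(x)\to\rho(y)$ has a preimage over every $\widehat{C}_\fm$, hence
\'etale-locally. The local preimages glue by faithfulness, so $\rho$ is full.
Finally, given $z\in X'(C)$, apply approximation to the functor of isomorphism
classes of pairs $(x,\rho(x)\cong z)$. Such pairs exist \'etale-locally, and
full faithfulness equips them with a descent datum. Thus $\rho_C$ is essentially
surjective.
\end{proof}

\section{Formal versality and smoothness}\label{sec:fv}
In this section $X$ is admissible. A \emph{family} is a scheme $T=\Spec A$, with
$A$ of finite type, together with an object $\xi\in X(A)$.

\begin{defn}
A \emph{lifting problem} at a point $z$ of a family $T$ consists of
\begin{itemize}
\item a surjection $D'\to D$ of local artinian rings with kernel of length one,
\item a morphism $g\colon\Spec D\to T$ with image $z$ and finite residue field
  extension, and
\item a lift $\eta$ of $g^*\xi$ to $D'$.
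\end{itemize}
It is \emph{strict} if the residue field extension is trivial. A \emph{solution}
is an extension $g'\colon\Spec D'\to T$ of $g$ with an isomorphism of lifts
$g'^*\xi\cong\eta$. The family is \emph{formally smooth} (resp.\ \emph{formally
versal}) at $z$ if all lifting problems (resp.\ all strict ones) at $z$ have
solutions.
\end{defn}

\begin{lem}[cf.\ {\cite[Lem.~2.3]{HR13}}]\label{lem:fv-fs}
If a family $T$ is formally versal at a point $t$ of finite type, then it is
formally smooth at $t$.
\end{lem}
\begin{proof}
Given a lifting problem at $t$, let $B\subset D$ be the image of $\Orb_{T,t}$.
This is a local artinian ring with residue field $\kappa(t)$, and so is
$C=D'\times_DB$. By $\Afin$-homogeneity and \eqref{eq:lift}, $\eta$ is induced
by a lift of $\xi_B$ to $C$. Factor $C\to B$ into surjections with kernels of
length one. Formal versality shows that this lift is induced by a morphism
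$\Spec C\to T$ extending $\Spec B\to T$. Composing with $\Spec D'\to\Spec C$
gives a solution.
\end{proof}

\begin{lem}[cf.\ {\cite[Lem.~2.2]{HR13}}]\label{lem:smooth}
Assume that the diagonal of $X$ is representable. Let $T$ and $W$ be families,
with $T$ formally smooth at $z$. Then $T\times_XW\to W$ is smooth at every point
$y\colon\Spec L\to T\times_XW$ over $z$ such that $L/\kappa(z)$ is finite.
\end{lem}
\begin{proof}
The algebraic space $Y=T\times_XW$ is limit preserving, hence locally of finite
type over $S$. Choose an \'etale morphism $\tilde Y\to Y$ from a scheme, and a
point $\tilde y$ over $y$. Then $\kappa(\tilde y)/\kappa(z)$ is finite. By the
infinitesimal criterion \cite[\spref{02HX}]{Stacks}, the morphism
$\tilde Y\to W$ is smooth at $\tilde y$ if it has the lifting property there for
surjections $D'\to D$ of local artinian rings with residue field
$\kappa(\tilde y)$ and kernel of length one. Each such problem gives a lifting
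problem for $T$ at $z$. A solution gives a lifting to $Y$, and then to
$\tilde Y$ by \'etaleness.
\end{proof}

\section{Automorphisms, deformations, and obstructions}\label{sec:ado}
In this section we state conditions (5a) and (5b). We begin with the little
linear algebra that we need.

Let $B$ be a noetherian ring. A functor $F$ from finitely generated $B$-modules
to sets is \emph{linear} if it preserves finite products. Applying $F$ to
addition and to scalar multiplication on $M$ then makes $F(M)$ a $B$-module, and
all natural transformations between linear functors are $B$-linear. Additive
functors are linear, and this construction recovers their group structure.

Let $B$ be a domain. A statement holds for \emph{general closed $u$} if it holds
for all closed points $u$ of $\Spec B$ that lie in some dense open subset. We
say that $F$ is \emph{bounded} if $F(B)$ is finitely generated. We say that $F$
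is \emph{GI}, \emph{GS} or \emph{GB} if
\[
F(B)\otimes_B\kappa(u)\to F(\kappa(u))
\]
is injective, surjective or bijective, respectively, for general closed $u$. For
example, if $N$ is finitely generated, then $\Hom_B(N,-)$ is bounded and GB,
because $N$ is free over a dense open subset.

\begin{lem}\label{lem:linear}
Consider linear functors over a noetherian domain $B$.
\begin{enumerate}
\item[(a)] If $F$ is bounded and GS, and $G$ is bounded and GI, then the kernel
  of any natural transformation $F\to G$ is bounded and GS.
\item[(b)] If $F'\to F\to F''\to0$ is exact, and $F'$ and $F''$ are bounded and
  GS, then so is $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Boundedness is clear in both cases. Let $K$ be the kernel in (a). The sequence
\[
K(B)\otimes\kappa(u)\to F(B)\otimes\kappa(u)\to G(B)\otimes\kappa(u)
\]
is exact wherever the cokernel of $F(B)\to G(B)$ is free. For general closed
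$u$, an element of $K(\kappa(u))$ lifts to the middle term, as $F$ is GS. The
lift maps to zero on the right, as $G$ is GI. This proves (a). In (b), for
general closed $u$, we can correct any element of $F(\kappa(u))$ by an element
from $F(B)$ so that it vanishes in $F''(\kappa(u))$. It then comes from
$F'(\kappa(u))$, and hence from $F'(B)$.
\end{proof}

Now let $X$ be admissible, let $A$ be of finite type, let $\xi\in X(A)$, and let
$M$ be a finitely generated $A$-module. Let $\Def(\xi,M)$ be the set of
isomorphism classes in $\Lift(\xi,A[M])$, and let $\Aut(\xi,M)$ be the
automorphism group of the trivial lift. Let $\Exal_S(A,M)$ be the module of
isomorphism classes of extensions of $A$ by $M$. An extension is
\emph{unobstructed} if $\xi$ lifts to it.

For extensions $A_1$ and $A_2$ of $A$ by finitely generated modules,
Proposition~\ref{prop:homog} gives
\begin{equation}\label{eq:product}
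\Lift(\xi,A_1\times_AA_2)\simeq\Lift(\xi,A_1)\times\Lift(\xi,A_2).
\end{equation}
So $\Aut(\xi,-)$ and $\Def(\xi,-)$ are linear, and the unobstructed extensions
form a linear subfunctor of $\Exal_S(A,-)$. We denote the quotient by
$\Obs(\xi,-)$. If $M$ is a module over a quotient $B$ of $A$, then
$A[M]=B[M]\times_BA$, and \eqref{eq:lift} gives
\begin{equation}\label{eq:def}
\Def(\xi,M)\cong\Def(\xi_B,M).
\end{equation}

In the following conditions, $A$ ranges over the rings of finite type such that
$B=A_\red$ is a domain, and $\xi$ ranges over $X(A)$. All functors are
restricted to finitely generated $B$-modules.

\begin{cnd}[Boundedness]\label{cnd:bdd}
The functors $\Aut(\xi_B,-)$ and $\Def(\xi_B,-)$ are bounded.
\end{cnd}
\begin{cnd}[Constructibility]\label{cnd:cons}
The functors $\Aut(\xi_B,-)$ and $\Def(\xi_B,-)$ are GB.
\end{cnd}
\begin{cnd}[Obstructions I]\label{cnd:obsI}
The functor $\Obs(\xi,-)$ is GI.
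\end{cnd}
\begin{cnd}[Obstructions II]\label{cnd:obsII}
There are bounded GI linear functors $\mathrm{O}^1,\dots,\mathrm{O}^n$ and
natural transformations
\[
\mathrm{o}^1\colon\Exal_S(A,-)\to\mathrm{O}^1,\qquad
\mathrm{o}^l\colon\ker\mathrm{o}^{l-1}\to\mathrm{O}^l\quad(2\le l\le n)
\]
such that $\ker\mathrm{o}^n$ is the functor of unobstructed extensions.
\end{cnd}

\section{Openness of formal versality}\label{sec:open}
In this section and the next, $S=\Spec\Lambda$ is affine, and $X$ is an
admissible stack with representable diagonal that satisfies
Conditions~\ref{cnd:bdd} and~\ref{cnd:cons}.

Let $(T=\Spec A,\xi)$ be a family and let $Z=\Spec B$ be an integral closed
subscheme. Write $A=P/I$ and $B=P/\fp$, with $P$ a smooth $\Lambda$-algebra.
Then $P/\fp I$ is an extension of $A$ by the $B$-module $N=I/\fp I$. For a map
of $B$-modules $\varphi\colon N\to M$, let $A_\varphi$ be the extension of $A$
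by $M$ obtained by pushout. Every extension of $A$ by a $B$-module has this
form, since the map $P\to A$ lifts to it. Consider the linear functor
\[
K(M)=\{\varphi\in\Hom_B(N,M):\text{$\xi$ lifts to $A_\varphi$}\}.
\]

Our conditions on obstructions concern irreducible schemes, so we note that $K$
can be computed on an infinitesimal neighborhood of $Z$. By the Artin--Rees
lemma, $I\cap\fp^m\subset\fp I$ for some $m\ge1$. Put $\bar A=P/(I+\fp^m)$, so
that $\bar A_\red=B$. Then $P/(\fp I+\fp^m)$ is an extension of $\bar A$ by the
same module $N$, and its pushouts $\bar A_\varphi$ satisfy
$A_\varphi=\bar A_\varphi\times_{\bar A}A$. By Proposition~\ref{prop:homog} and
\eqref{eq:lift},
\begin{equation}\label{eq:K}
K(M)=\{\varphi\in\Hom_B(N,M):\text{$\xi_{\bar A}$ lifts to $\bar A_\varphi$}\}.
\end{equation}
The same $m$ works after inverting an element of $P\setminus\fp$.

\begin{lem}\label{lem:K}
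If Condition~\ref{cnd:obsI} or~\ref{cnd:obsII} holds, then $K$ is GS.
\end{lem}
\begin{proof}
The module $\Exal_S(\bar A,B)$ is a quotient of $\Hom_P(I+\fp^m,B)$, so
$\Obs(\xi_{\bar A},-)$ is bounded. Thus Condition~\ref{cnd:obsI} implies
Condition~\ref{cnd:obsII} with $n=1$. Assume the latter condition for
$\xi_{\bar A}$. Let $K^0=\Hom_B(N,-)$, and let $K^l\subset K^0$ be the preimage
of $\ker\mathrm{o}^l$ under $\varphi\mapsto[\bar A_\varphi]$. Then $K^l$ is the
kernel of $K^{l-1}\to\mathrm{O}^l$, and $K^n=K$ by \eqref{eq:K}. Now apply
Lemma~\ref{lem:linear}(a) $n$ times.
\end{proof}

\begin{prop}\label{prop:generic}
Suppose that $K$ is GS and that $T$ is formally smooth at some point $z\in Z$.
Then $T$ is formally versal at general closed $u\in Z$.
\end{prop}
\begin{proof}
For a finitely generated $B$-module $M$, let $E(M)$ be the set of pairs
consisting of a map $\varphi\colon N\to M$ and an isomorphism class of lifts of
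$\xi$ to $A_\varphi$. The functor $E$ is linear by \eqref{eq:product}. Since
$A_0=A[M]$, the sequence
\[
0\to\Def(\xi,-)\to E\to K\to0
\]
is exact by construction. By \eqref{eq:def} and Lemma~\ref{lem:linear}(b), $E$
is bounded and GS. Choose $r$ generators of $E(B)$ and view them as one element
$e=(\varphi,\xi')$ of $E(B)^r=E(B^r)$. For general closed $u$, every element of
$E(\kappa(u))$ is then the image of $e$ under some map $B^r\to\kappa(u)$.

Let $T'$ be the family $(\Spec A_\varphi,\xi')$. The identity of $T$ and the
inclusion $T\subset T'$ define a morphism $\sigma\colon T\to T\times_XT'$. Let
$V\subset T$ be the preimage under $\sigma$ of the smooth locus of
$q\colon T\times_XT'\to T'$. The set $V$ is open, and it contains $z$ by
Lemma~\ref{lem:smooth}. So $u\in V$ for general closed $u\in Z$.

Let $u$ be a closed point with both properties, and let $(D'\to D,g,\eta)$ be a
strict lifting problem at $u$. As $u$ is closed, $A$ surjects onto
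$D_\red=\kappa(u)$. By Proposition~\ref{prop:homog} and \eqref{eq:lift}, $\eta$
is induced by a lift of $\xi$ to $D'\times_DA$. This ring is an extension of $A$
by $\kappa(u)$, hence isomorphic to some $A_\psi$. We obtain an element of
$E(\kappa(u))$, which is an image of $e$. This gives homomorphisms
$A_\varphi\to A_\psi\to D'$, that is, a morphism $h\colon\Spec D'\to T'$. It
extends $g$, and $h^*\xi'\cong\eta$ as lifts. Since $q$ is smooth at
$\sigma(u)$, the morphism $\sigma g$ extends to a morphism
$\Spec D'\to T\times_XT'$ over $h$. Its projection to $T$ solves the lifting
problem.
\end{proof}

By Lemmas~\ref{lem:fv-fs} and~\ref{lem:K} and Proposition~\ref{prop:generic},
each of Conditions~\ref{cnd:obsI} and~\ref{cnd:obsII} implies the following
property of $X$.
\begin{enumerate}
\item[($*$)] If a family $T$ is formally versal at a closed point $t$, and
$Z\subset T$ is an integral closed subscheme containing $t$, then $T$ is
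formally versal at general closed $u\in Z$.
\end{enumerate}

\begin{thm}\label{thm:open}
Assume \textup{($*$)}. If a family $T$ is formally versal at a closed point $t$,
then it is formally versal at all points of finite type in an open neighborhood
of $t$.
\end{thm}
\begin{proof}
We first treat closed points. Let $\Sigma$ be the set of closed points at which
$T$ is not formally versal. If $t$ lay on an irreducible component $Z$ of
$\overline{\Sigma}$, then the density of $\Sigma\cap Z$ in $Z$ would contradict
($*$). Thus $t\notin\overline{\Sigma}$.

Write $T=\Spec A$, and consider $T_1=\Spec A[x]$ as a family via the projection
to $T$. If $u\in T$ and $c\in\kappa(u)$, then $T_1$ is formally versal at
$(u,c)$ if and only if $T$ is formally versal at $u$, because the image of $x$
can be lifted freely. In particular, the first paragraph applies to $T_1$ at
$(t,0)$. So there is an open neighborhood $V$ of $(t,0)$ such that $T_1$ is
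formally versal at every closed point of $T_1$ that lies in $V$.

The set of $u\in T$ with $(u,0)\in V$ is an open neighborhood of $t$. Let $u$ be
a point of finite type in it. It suffices to find a $c\in\kappa(u)$ such that
$(u,c)$ lies in $V$ and is closed in $T_1$. If $u$ is closed, take $c=0$.
Otherwise, let $\fq\subset A$ be the prime ideal of $u$. Then
$\kappa(u)=(A/\fq)[1/f]$ for a non-zero non-unit $f\in A/\fq$. The elements
$f^{-n}$, $n\ge1$, are distinct, and each generates $\kappa(u)$ as an
$A$-algebra. Hence the points $(u,f^{-n})$ are distinct and closed in $T_1$. As
$V$ meets the fiber $\mathbb{A}^1_{\kappa(u)}$, it contains all but finitely
many of them.
\end{proof}

\section{Artin's condition on obstructions}\label{sec:artin}
In this section we deduce ($*$) from a third condition on obstructions, which
goes back to \cite[Thm.~5.3]{Art69}. Let $A$, $B=A_\red$ and $\xi$ range as in
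Conditions~\ref{cnd:bdd}--\ref{cnd:obsII}. Let $\fp$ denote the generic point of
$\Spec A$, and let $F$ be the fraction field of $B$.

\begin{cnd}[Obstructions III]\label{cnd:obsIII}
Let $A'$ be an extension of $A$ by $B^r$. Suppose that for every non-zero
$\epsilon\colon F^r\to F$, the object $\xi_{A_\fp}$ does not lift to the pushout
of $A'_\fp$ along $\epsilon$. Then, for general closed $u$, the pushouts of $A'$
along all non-zero maps $B^r\to\kappa(u)$ are obstructed.
\end{cnd}

A discrete valuation ring is \emph{geometric} if it is essentially of finite
type over $S$ and its residue field is of finite type. We say that $X$ is
\emph{$\DVR$-homogeneous} if it glues all diagrams $D\to L\leftarrow R$ in which
$R$ is a geometric discrete valuation ring with fraction field $L$. This
definition and Condition~\ref{cnd:obsIII} make sense over any $S$. We now return
to the assumptions of Section~\ref{sec:open}.

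\begin{prop}\label{prop:artin}
If $X$ is $\DVR$-homogeneous and satisfies Condition~\ref{cnd:obsIII}, then
\textup{($*$)} holds.
\end{prop}
\begin{proof}
Let $t\in Z\subset T$ be as in ($*$), and use the notation of
Section~\ref{sec:open}. For $f\in P\setminus\fp$, let $K_f$ be the functor $K$
formed with $P_f$, $A_f$ and $B_f$. By Proposition~\ref{prop:generic} for
$\Spec A_f$, it suffices to prove the following two claims.

\emph{For some $f$, the functor $K_f$ is GS.} Let $H_f\subset\Hom_B(N,F)$ be the
$F$-span of $K_f(B_f)$. We have $H_f\subset H_{ff'}$. Choose $f$ with $\dim H_f$
maximal, and replace $P$ by $P_f$ for the proof of this claim. Then $H_{f'}=H_1$
for all $f'\notin\fp$. Choose $\varphi_1,\dots,\varphi_r\in\Hom_B(N,B)$ that
give a basis of $\Hom_B(N,F)/H_1$, and put
$\varphi=(\varphi_i)\colon N\to B^r$.

The extension $\bar A_\varphi$ satisfies the hypothesis of
Condition~\ref{cnd:obsIII}. Indeed, suppose that it fails for some
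$\epsilon\ne0$. After rescaling, $\epsilon(B^r)\subset B$, and the object
induced by $\xi$ lifts to $(\bar A_{\epsilon\varphi})_\fp$. By limit
preservation it lifts to $(\bar A_{\epsilon\varphi})_{f'}$ for some
$f'\notin\fp$. Then $\epsilon\varphi\in H_{f'}=H_1$ by \eqref{eq:K}, contrary to
the choice of the $\varphi_i$.

Thus, for general closed $u$, no non-trivial linear combination of the
$\varphi_i$ lies in $K(\kappa(u))$. Also, for general closed $u$, the images of
$K(B)$ and of the $\varphi_i$ span $\Hom_B(N,\kappa(u))$. Hence $K(\kappa(u))$
is the image of $K(B)$.

\emph{For every $f$, the family $T$ is formally smooth at some point of
$\Spec B_f$.} If $f(t)\ne0$, take $t$ and use Lemma~\ref{lem:fv-fs}. Otherwise
let $\fq\subset\Orb_{Z,t}$ be maximal among the primes not containing $f$, let
$z$ be the corresponding point, and put $O=\Orb_{Z,t}/\fq$. Since $O[1/f]$ is a
field, the noetherian local domain $O$ has dimension one
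\cite[Thm.~146]{Kap74}.

Consider a lifting problem $(D'\to D,g,\eta)$ at $z$, and let $L$ be the residue
field of $D$. By excellence, the integral closure of $O$ in $L$ is finite over
$O$. Its localization $R$ at a maximal ideal is therefore a geometric discrete
valuation ring. Put $R_1=D\times_LR$ and $R_2=D'\times_LR$. The map $A\to D$
factors through $R_1$, and $\DVR$-homogeneity gives
\[
X(R_2)\simeq X(D')\times_{X(L)}X(R)\simeq X(D')\times_{X(D)}X(R_1).
\]
So $\eta$ is induced by a lift of $\xi_{R_1}$ to $R_2$. By limit preservation,
this lift is pulled back from a family $W$, and we obtain a morphism
$\Spec R_1\to T\times_XW$. The closed point of the local scheme $\Spec R_1$ maps
to $t$, with finite residue field extension. By Lemmas~\ref{lem:fv-fs}
and~\ref{lem:smooth}, the morphism lands in the smooth locus of
$T\times_XW\to W$. It thus extends to a $W$-morphism on $\Spec R_2$, and
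restriction to $\Spec D'$ solves the lifting problem.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
The last sentence of the theorem holds because a finite extension of a perfect
field has no non-trivial purely inseparable extension. It remains to prove
sufficiency and necessity.

\begin{proof}[Proof of sufficiency]
The question is local on $S$, so let $S$ be affine. By Lemmas~\ref{lem:artfin}
and~\ref{lem:eff}, $X$ is admissible. Call a stack \emph{good} if it is
admissible, satisfies Conditions~\ref{cnd:bdd} and~\ref{cnd:cons}, and satisfies
one of the three hypotheses on obstructions allowed in the theorem. We show that
a good stack over any affine excellent base is algebraic and locally of finite
presentation.

\emph{Step 1: the case of a representable diagonal.} Let $k$ be a field of
finite type and let $x\in X(k)$. There is a versal formal object for $x$ over a
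complete ring $R$, and by admissibility it comes from $X(R)$. For limit
preserving $X$ over an excellent base, Artin's algebraization theorem
(\cite[Thm.~1.6]{Art69}, \cite[Thm.~1.5]{CdJ02}, \cite[\spref{07XH}]{Stacks})
says that there is then a family $T_x$ that is formally versal at a closed point
with residue field $k$ and fiber $x$. Property ($*$) holds by
Section~\ref{sec:open} or Proposition~\ref{prop:artin}. By
Theorem~\ref{thm:open} and Lemma~\ref{lem:fv-fs}, we may shrink $T_x$ so that it
is formally smooth at all points of finite type.

Let $U=\coprod T_x$, the union being over isomorphism classes of pairs $(k,x)$,
and let $W$ be a family. By Lemma~\ref{lem:smooth}, the morphism
$U\times_XW\to W$ is smooth at all points of finite type, hence smooth. Its
image is open and contains all points of finite type, so it is surjective. Every
morphism from an affine scheme to $X$ factors through a family. Thus $U\to X$ is
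smooth and surjective, and $X$ is algebraic and locally of finite presentation.
(An \'etale stack with representable diagonal and a smooth atlas is an fppf
stack \cite[\spref{076V}]{Stacks}.)

\emph{Step 2: sheaves of isomorphisms are good.} Let $V$ be affine and of finite
type over $S$, let $\xi_1,\xi_2\in X(V)$, and let $J=\Isom(\xi_1,\xi_2)$, viewed
as a stack over the excellent scheme $V$. It is admissible, since each defining
property of $J$ follows from full faithfulness in the corresponding property of
$X$. Let $A$ be of finite type over $V$, let $\alpha\in J(A)$, and put
$\xi=(\xi_1)_A$. Then
\[
\Aut(\alpha,-)=0\qquad\text{and}\qquad\Def(\alpha,-)\cong\Aut(\xi,-).
\]
So $J$ satisfies Conditions~\ref{cnd:bdd} and~\ref{cnd:cons}.

Let $A'$ be an extension of $A$ by $M$ over $V$. Then $(\xi_1)_{A'}$ and, via
$\alpha$, $(\xi_2)_{A'}$ are lifts of $\xi$. They are isomorphic exactly when
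$\alpha$ lifts to $A'$. Consider the ring isomorphism
\[
A'\times_AA'\to A'\times_AA[M],\qquad(a,b)\mapsto\bigl(a,\bar a+(b-a)\bigr),
\]
where $\bar a$ is the image of $a$ in $A$. By \eqref{eq:product}, it induces a
bijection $(y_1,y_2)\mapsto(y_1,\delta(y_1,y_2))$ on isomorphism classes of
lifts, with $\delta(y_1,y_2)\in\Def(\xi,M)$. Restricting to the diagonal shows
that $\delta(y,y)=0$. Hence $\delta(y_1,y_2)=0$ if and only if $y_1\cong y_2$.
Applying $\delta$ to the two lifts above gives a natural transformation
\[
\Exal_V(A,-)\to\Def(\xi,-)
\]
whose kernel consists of the extensions to which $\alpha$ lifts. If $A_\red$ is
a domain, then the target is bounded and GI on $A_\red$-modules by
\eqref{eq:def}. So $J$ satisfies Condition~\ref{cnd:obsII} with $n=1$, and is
good.

\emph{Step 3: the diagonal.} By limit preservation, the diagonal of $X$ is
representable as soon as all the sheaves $J$ of Step~2 are algebraic spaces. A
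good subsheaf of the base has an isomorphism as its diagonal, so it is an
algebraic space by Step~1. If $X$ is a good sheaf, then each $J$ is a good
subsheaf of $V$. So Step~1 applies to $X$, which is therefore an algebraic
space. If $X$ is any good stack, then each $J$ is a good sheaf, and Step~1
applies once more.
\end{proof}

\begin{proof}[Proof of necessity]
Let $X$ be algebraic and locally of finite presentation. Then $X$ is a limit
preserving fppf stack, it glues all gluing diagrams, and \eqref{eq:eff} is an
equivalence \cite[\spref{0CMY}, \spref{0CXP}, \spref{07X8}]{Stacks}. For
$\xi\in X(A)$ with $A$ of finite type, let $\mathbb{L}$ be the pullback to $A$
of the cotangent complex of $X/S$. It is bounded above, with finitely generated
cohomology. We have
\[
\Aut(\xi,M)=\Ext^{-1}_A(\mathbb{L},M),\qquad
\Def(\xi,M)=\Ext^0_A(\mathbb{L},M),
\]
and a functorial obstruction class embeds $\Obs(\xi,M)$ in
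$\Ext^1_A(\mathbb{L},M)$. See \cite[Thm.~1.5]{Ols06}, or
\cite[\S\S1.4.3, 2.2.3]{TV08} for a treatment without separation hypotheses.

Let $B=A_\red$ be a domain. Represent $\mathbb{L}\otimes^{\mathbf{L}}_AB$ by a
bounded above complex of finite free modules. Generic freeness shows that each
functor $G^i=\Ext^i_A(\mathbb{L},-)$ on $B$-modules is bounded, and that
$G^i(B)\otimes\kappa(u)=G^i(\kappa(u))$ for all points $u$ of a dense open
subset. This gives Conditions~\ref{cnd:bdd}, \ref{cnd:cons}
and~\ref{cnd:obsII}. The inclusion $\Obs(\xi,B)\subset G^1(B)$ remains injective
on fibers wherever its cokernel is free, which gives Condition~\ref{cnd:obsI}.
Finally, the obstruction of an extension by $B^r$ is an $r$-tuple in $G^1(B)$.
The hypothesis of Condition~\ref{cnd:obsIII} says that this tuple is linearly
independent at the generic point. It is then linearly independent at all points
of a dense open subset, which is the conclusion.
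\end{proof}

\section{Comparison with earlier work}\label{sec:comparison}

\subsection{The statement of Hall and Rydh}
Numbers refer to \cite{HR13}. Conditions (1)--(4), ($1'$) and ($3'$) are theirs.
Our Conditions~\ref{cnd:bdd}, \ref{cnd:cons}, \ref{cnd:obsI}, \ref{cnd:obsII}
and~\ref{cnd:obsIII} follow at once from their Conditions 6.1(i,ii), 6.3(i,ii),
6.3(iii), 7.3 and 8.2, respectively. Ours are formally weaker, as they involve
only closed points and finitely generated modules. The proof of necessity
applies to all modules and to all points of a dense open subset, so it yields
their conditions as well. It also yields (5c): an algebraic stack is
$\DVR$-homogeneous, and the groups $\Ext^i_A(\mathbb{L},\kappa(u))$ do not
change when $\Spec A$ is shrunk around $u$.

The next example shows why Condition~\ref{cnd:obsIII} needs an accompanying
hypothesis such as $\DVR$-homogeneity. As far as we recall, the published
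version \cite{HR19} also imposes this restriction, and we claim no priority for
it.

\begin{ex}\label{ex:counter}
Let $S=\Spec k$ for a field $k$, and let $Y_n=\Spec k[x,y]/(y^n)$. Define a
subfunctor $Y_2\subset X\subset Y_3$ by requiring that $y^2$ vanish in a
neighborhood of the locus $x=0$. That is,
\[
X(A)=\{(x,y)\in A^2:y^3=0,\ y^2\in xy^2A\}.
\]
This is a limit preserving fppf sheaf. On local rings, $X$ agrees with $Y_3$
where $x$ is a unit and with $Y_2$ where it is not. So $X$ is
$\Afin$-homogeneous and effective. If $B$ is reduced and $\xi\in X(B)$, then
$\Aut(\xi,M)=0$ and $\Def(\xi,M)=M\oplus M$. So automorphisms and deformations
are bounded and constructible. Hypothesis (5c) holds because $S$ is Jacobson.

Condition~\ref{cnd:obsIII}, also in the form given in \cite{HR13}, holds for $X$
because it holds for the schemes $Y_2$ and $Y_3$. Indeed, if $x$ is nilpotent in
$A$, then all the lifting questions involved are those of $Y_2$. If not, then
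$X$ and $Y_3$ have the same obstructions at the generic point, and any extension
of $A$ that is obstructed for $Y_3$ is obstructed for $X$.

However, $Y_2\to X$ is formally smooth at the origin. It is not formally versal
at any other closed point, since $X$ agrees with $Y_3$ there. If $X$ were
algebraic, then $Y_2\to X$ would be smooth in a neighborhood of the origin.
Hence $X$ is not algebraic.
\end{ex}

\subsection{The proof of Hall and Rydh}
Lemmas~\ref{lem:artfin}, \ref{lem:fv-fs} and~\ref{lem:smooth} are due to Hall
and Rydh, and our proofs follow theirs. Lemma~\ref{lem:linear} and the use of
the Artin--Rees lemma in \eqref{eq:K} are simple forms of their Lemmas 3.10 and
5.3. The second claim in Proposition~\ref{prop:artin} is the one-dimensional
case of their Lemma~2.12, which extends \cite[Lem.~3.10]{Art69}.

Several parts of their proof are no longer needed. Proposition~\ref{prop:homog}
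takes the place of homogeneity for integral and affine morphisms and of the
appendix on approximation of integral morphisms. It rests on Popescu's theorem,
which already underlies algebraization. Proposition~\ref{prop:generic} takes the
place of the half-exactness of $\Exal_X$, the Ogus--Bergman Nakayama lemma, and
Flenner's theorem on vanishing loci. Theorem~\ref{thm:open} removes all the
localization conditions and the comparisons between them.

\subsection{Other sources}
Expressing versality through extensions, and controlling these by generic
surjectivity, is Flenner's idea \cite{Fle81}. Our functor $E$ is a rigidified
form of the functor $\Exal_X$ of \cite{Fle81,Hal17}, and multi-step obstruction
theories are from \cite{Hal17}. The use of density in Lemma~\ref{lem:eff} and
the bootstrapping of the diagonal are standard and go back to \cite{Art74}. The
passage from completions to \'etale neighborhoods in
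Proposition~\ref{prop:homog} is modelled on \cite[Thm.~3.3]{Art74}. The
difference map $\delta$ is Schlessinger's \cite{Sch68}.

The idea of collecting many lifting problems in one thickening, and then using
openness of a smooth locus, appears in the Stacks project
\cite[\spref{0CXR}, \spref{0CYF}]{Stacks}. There the thickening is built from an
infinite sequence of points, using homogeneity for all affine morphisms and a
hypothesis on infinite limits or products. Here boundedness and constructibility
provide a thickening of finite type. Finally, the fact that points of finite
type are images of closed points of the affine line is familiar from the
Goldman--Krull proof of the Nullstellensatz \cite[\S1-3]{Kap74}. We have not
seen it applied to Artin's criteria.

\begin{thebibliography}{Stacks}

\bibitem[Art69]{Art69}
M.~Artin, \emph{Algebraization of formal moduli.\ I}, Global Analysis (Papers in
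Honor of K.~Kodaira), Univ.\ Tokyo Press, 1969, pp.~21--71.

\bibitem[Art74]{Art74}
M.~Artin, \emph{Versal deformations and algebraic stacks}, Invent.\ Math.\
\textbf{27} (1974), 165--189.

\bibitem[CJ02]{CdJ02}
B.~Conrad and A.~J. de~Jong, \emph{Approximation of versal deformations},
J.~Algebra \textbf{255} (2002), 489--515.

\bibitem[Fle81]{Fle81}
H.~Flenner, \emph{Ein Kriterium f\"ur die Offenheit der Versalit\"at},
Math.~Z. \textbf{178} (1981), 449--473.

\bibitem[Hal17]{Hal17}
J.~Hall, \emph{Openness of versality via coherent functors}, J.~Reine Angew.\
Math.\ \textbf{722} (2017), 137--182.

\bibitem[HR13]{HR13}
J.~Hall and D.~Rydh, \emph{Artin's criteria for algebraicity revisited},
arXiv:1306.4599, version dated June 18, 2013.

\bibitem[HR19]{HR19}
J.~Hall and D.~Rydh, \emph{Artin's criteria for algebraicity revisited},
Algebra Number Theory \textbf{13} (2019), no.~4, 749--796.

\bibitem[Kap74]{Kap74}
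I.~Kaplansky, \emph{Commutative rings}, revised ed., Univ.\ of Chicago Press,
1974.

\bibitem[Ols06]{Ols06}
M.~Olsson, \emph{Deformation theory of representable morphisms of algebraic
stacks}, Math.~Z. \textbf{253} (2006), 25--62.

\bibitem[Rim72]{Rim72}
D.~S. Rim, \emph{Formal deformation theory}, SGA~7\,I, Exp.~VI, Lecture Notes in
Math., vol.~288, Springer, 1972.

\bibitem[Sch68]{Sch68}
M.~Schlessinger, \emph{Functors of Artin rings}, Trans.\ Amer.\ Math.\ Soc.\
\textbf{130} (1968), 208--222.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\bibitem[TV08]{TV08}
B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic geometry II: geometric
stacks and applications}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{193} (2008),
no.~902.

\end{thebibliography}
\end{document}
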